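# Critical Endpoint and Spin-Selective Superradiance of Fermi Gases in an Optical Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equilibrium spin ordering of a Fermi gas with scalar and vectorial coupling to an optical cavity, keeping all Bloch bands and the full dispersive shift. For two opposite spins with arbitrary populations, we prove that the relative sign of their density waves reverses at a single polarization angle. The reversal is first order when both components are ordered at that angle. Otherwise it is generically an analytic crossover, so the recently reported second-order separation line is not a phase boundary. We derive the equation for the critical point that ends the first-order line. We then show that statistics changes the topology of the phase diagram. By the Lee–Yang theorem, the two components of a balanced ideal condensate or classical gas always order with equal strength. A balanced Fermi gas at high filling in a deep pump lattice instead has an additional superradiant phase, in which one spontaneously chosen component orders while the other stays almost unmodulated.

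---

*Introduction.*—Quantum gases in optical cavities realize many-body systems with tunable long-range interactions [1]. Under transverse pumping they self-organize into a superradiant checkerboard, as observed with condensates [2] and with degenerate fermions [3]. For fermions, nesting and Pauli blocking make both the threshold and the order of this transition depend on the filling [4,5].

The vectorial polarizability lets the cavity distinguish Zeeman states. Landini *et al.* [6] observed a balanced condensate switch from a density wave to a spin texture as the pump polarization was rotated, and derived the switching angle in a two-mode model. Spin-density waves have since been studied with mesoscopic Fermi gases [7], and coexisting density and spin order has been predicted for interacting lattice bosons [8]. Closest to our work, Qin, Chen, and Liao [9] treated a Fermi mixture with population ratio $n_\nu$. They found numerically that the components separate at the same angle, through a second-order transition for $n_\nu<0.73$ and a first-order one for $n_\nu>0.77$. They also concluded that their findings carry over to bosons.

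Our aim is to determine this separation transition without expanding in the cavity field or truncating the bands. We first introduce the model and give the instability condition for any Zeeman mixture. For two components we then prove the location of the separation and derive a criterion for its order, which replaces the second-order line by a crossover. Finally, we show that fermions support a spin-selective phase that is forbidden for ideal condensates and classical gases.

*Model.*—We use the model of Refs. [6,9], with the cavity along $x$ and the pump along $z$. Energies are in recoil units and $\hbar=k_B=k_0=1$. The Hamiltonian is

$$
\hat H=-\Delta_c\hat a^\dagger\hat a+\sum_m\int d\mathbf r\,\Psi_m^\dagger\Big[-\nabla^2-V_0\cos^2z-U_0\cos^2x\,\hat a^\dagger\hat a-\sqrt{V_0U_0}\cos x\cos z\,(c_m\hat a^\dagger+c_m^*\hat a)\Big]\Psi_m .\tag{1}
$$

Here $V_0,U_0>0$, and $m$ labels the Zeeman states of a manifold with spin $F$. The angle $\varphi$ between the pump and cavity polarizations enters through

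$$
c_m=\cos\varphi+ir_m\sin\varphi,\qquad r_m=\frac{\alpha_v m}{2\alpha_sF},
$$

where $\alpha_s$ and $\alpha_v$ are the scalar and vectorial polarizabilities. The populations $N_m$ are conserved. The filling is $\nu_m=N_m/N_l$, with $N_l$ the number of cells of area $\pi^2$. Cavity losses are neglected.

*Method.*—As in Refs. [4,9], we replace $\hat a$ by a complex amplitude $\alpha$. Define

$$
A=\sqrt{U_0}\,\alpha=X+iY,\qquad u=|A|^2,\qquad h_m=2\sqrt{V_0}\,(X\cos\varphi+Yr_m\sin\varphi).
$$

Component $m$ moves in $H(u,h_m)$, where

$$
H(u,h)=-\nabla^2-V_0\cos^2z-u\cos^2x-h\cos x\cos z .
$$

With $\delta=-\Delta_c/U_0N_l$, the free energy per cell at temperature $T>0$ is

$$
f=\delta u+\sum_mG(u,h_m;\nu_m),\qquad 
G=\max_\mu\Big\{\mu\nu-T\,\mathrm{tr}\ln\big[1+e^{-(H-\mu)/T}\big]\Big\},\tag{2}
$$

where the trace is taken per cell. An *equilibrium* is a global minimizer of $f$, and $f_{\rm eq}$ is the minimum value. All results below concern this functional in the stable region $\delta>\sum_m\nu_m$, where $f\to\infty$ as $u\to\infty$.

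The function $G$ is real analytic, even in $h$, and concave in $(u,h)$. Its derivatives give the checkerboard order parameter $\Theta=-\partial_hG$ and the overlap with the cavity mode, $B=-\partial_uG$. They obey (Supplemental Material, Sec. A)

$$
0<B<\nu,\qquad|\Theta|<\nu,\qquad0<\partial_h\Theta\le\nu/T .\tag{3}
$$

The nonlinear susceptibility

$$
\chi(u,h)=\frac{\Theta}{2h}=-\frac{\partial G}{\partial(h^2)}
$$

is therefore analytic, with $0<\chi\le\nu/2T$. The shifted detuning $\tilde\delta=\delta-\sum_mB_m$ is positive, and stationarity of $f$ reads

$$
\tilde\delta A=\sqrt{V_0}\sum_mc_m\Theta_m .\tag{4}
$$

*Phase transition conditions.*—At $A=0$ we have $B_m=\nu_m/2$. Expanding Eq. (2) to second order and minimizing over the phase of $A$ shows that the normal state is unstable when

$$
\delta-\tfrac12\sum_m\nu_m<2V_0\Big(\sum_m\chi_m|c_m|^2+\Big|\sum_m\chi_mc_m^2\Big|\Big),\tag{5}
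$$

with $\chi_m$ evaluated at $u=h=0$. This extends the thresholds of Ref. [9] to any mixture and any angle.

The ordered patterns are also constrained. Each $\Theta_m$ has the sign of $h_m$, which is affine in $m$. The sign of $\Theta_m$ thus changes at most once along the Zeeman ladder, at any field strength.

*Two-component system with opposite $m$.*—Consider two components $\sigma=\pm$ with $r_\pm=\pm r$, $r>0$, and $n_\nu=\nu_-/\nu_+$. For $0<\varphi<\pi/2$ we can use $h_\pm$ as independent variables. Then

$$
u=P(h_+^2+h_-^2)-2Qh_+h_-,\qquad 
P,\,Q=\frac1{16V_0}\Big(\frac1{r^2\sin^2\varphi}\pm\frac1{\cos^2\varphi}\Big).\tag{6}
$$

The angle now enters $f$ only through $u$, and $\partial f/\partial u=\tilde\delta>0$ at fixed $h_\pm$.

The coefficient $Q$ vanishes at $\varphi^*=\arctan(1/r)$. For $m=\pm F$ this is the angle $\arctan(2\alpha_s/\alpha_v)$ of Refs. [6,9]. At this angle

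$$
P=\frac1{R^2},\qquad \frac{dQ}{d\varphi}=-\frac{r+1/r}{R^2},\qquad R^2\equiv\frac{8V_0r^2}{1+r^2}.
$$

The two components then couple to orthogonal quadratures of the light. The free energy is even in $h_+$ and $h_-$ separately, and

$$
\partial f/\partial h_\sigma=2h_\sigma\big[\tilde\delta/R^2-\chi_\sigma(u,h_\sigma)\big].\tag{7}
$$

For a state in which only the $+$ component is ordered, define

$$
\Lambda(u)=\chi_+(u,R\sqrt u)-\chi_-(u,0),\qquad
\Phi(u)=G(u,R\sqrt u;\nu_+)+G(u,0;\nu_-).
$$

The labels are exchanged if only the $-$ component is ordered.

**Result 1.** *For arbitrary populations, pump depth, and $T>0$:*

*(i) For $\varphi\ne\varphi^*$, every superradiant equilibrium has $\Theta_+\Theta_-\neq0$, with the sign of $\varphi^*-\varphi$.*

*(ii) If an equilibrium at $\varphi^*$ has both components ordered, the transition is first order, with*

$$
f_{\rm eq}'(\varphi^*-0)-f_{\rm eq}'(\varphi^*+0)\ \ge\ 8V_0r\,|\Theta_+\Theta_-|/\tilde\delta .\tag{8}
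$$

*Equality holds if the equilibrium is unique up to signs.*

*(iii) If an equilibrium at $\varphi^*$ has $\Theta_+\ne0$ and $\Theta_-=0$, then $\Lambda\ge0$ and $\Phi''\ge0$. When both inequalities are strict, this state continues analytically through $\varphi^*$, with*

$$
\Theta_-=-\Big(r+\frac1r\Big)\frac{\chi_-}{\Lambda}\,\Theta_+\,(\varphi-\varphi^*)+O\big((\varphi-\varphi^*)^2\big).\tag{9}
$$

*If it is the only equilibrium up to overall sign, there is no phase transition at $\varphi^*$.*

*(iv) Fix $V_0$, $T$, $r$, and $\nu_+$. Outside a countable set of detunings, strictness in (iii) fails for at most countably many $n_\nu$.*

To prove (i), note that reversing $h_-$ changes only $u$. Since $f$ increases with $u$, an equilibrium has $Qh_+h_-\ge0$. If $h_-=0$ and $h_+\neq0$, then $\partial f/\partial h_-=-2Q\tilde\delta h_+\ne0$, so the state is not stationary. The same holds with the labels exchanged. Hence $Qh_+h_->0$.

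For (ii), the left and right derivatives of $f_{\rm eq}$ are the largest and smallest values of $\partial_\varphi f=\tilde\delta\,\partial_\varphi u$ among the equilibria. The equilibria $(h_+,h_-)$ and $(h_+,-h_-)$ give values that differ by $4\tilde\delta|h_+h_-|(r+1/r)/R^2$. Equation (7) gives $h_\sigma=R^2\Theta_\sigma/2\tilde\delta$, and Eq. (8) follows.

For (iii), Eq. (7) gives $\tilde\delta/R^2=\chi_+$. The Hessian of $f$ is diagonal by symmetry, with entries $4h_+^2\Phi''/R^4$ and $2\Lambda$. Both are nonnegative at a minimum. When they are positive, the implicit function theorem gives an analytic branch of minima. To first order it obeys $\Lambda h_-=Q\tilde\delta h_+$, which is Eq. (9). If the equilibrium at $\varphi^*$ is unique up to sign, all equilibria at nearby angles lie close to it or to its negative, so they belong to this branch. Statement (iv) is proved in Sec. B of the Supplemental Material.

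Result 1 revises the phase diagram of Ref. [9]. A continuous transition at $\varphi^*$ requires a degenerate Hessian, since a switch between distinct coexisting equilibria is a jump. By (iv), such points generically cannot fill an interval of $n_\nu$. Where a second-order line was reported, the minority density wave is induced by the majority and passes smoothly through zero.

The first-order line cannot extend to vanishing $n_\nu$. Equations (3) and (7) force $\Theta_-=0$ at $\varphi^*$ whenever $\nu_-R^2<2T(\delta-\nu_+-\nu_-)$. If the line ends continuously, it does so where $\Lambda=0$:

$$
\chi_-(u,0)=\chi_+(u,R\sqrt u)=\tilde\delta/R^2 .\tag{10}
$$

These two equations determine $u$ and the critical ratio $n_\nu^c$. They say that the minority reaches its own self-organization threshold in the cavity lattice created by the majority.

Near this point, for $\Phi''>0$, eliminating $h_+$ leaves

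$$
f=\text{const}+\Lambda h_-^2+wh_-^4+2(r+1/r)\chi_+h_+(\varphi-\varphi^*)\,h_-+\cdots .
$$

The angle acts as a symmetry-breaking field. If $w>0$ and $\Lambda$ crosses zero linearly, the endpoint is of liquid–gas type. The jump of $\Theta_-$ then closes as $|n_\nu-n_\nu^c|^{1/2}$, and $|\Theta_-|\propto|\varphi-\varphi^*|^{1/3}$ at $n_\nu=n_\nu^c$.

*Influence of statistics.*—Result 1 leaves open whether a balanced mixture must order both components. We first settle this for an ideal condensate at $T=0$ and for a classical gas. In both cases $G=\nu E(u,h)$ up to a constant, where $E$ is the single-particle ground-state energy or the classical free energy. The proofs of (i) and (ii) apply unchanged.

**Result 2.** *For these gases and any $u\ge0$, $E$ is strictly convex in $h^2$. Equivalently, $\bar\chi=-\partial E/\partial(h^2)$ decreases strictly with $|h|$. Consequently:*

*(i) For $n_\nu=1$, every equilibrium has $|\Theta_+|=|\Theta_-|$. If the gas is superradiant at $\varphi^*$, it has a first-order transition there.*

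*(ii) For $n_\nu\le1$, an equilibrium at $\varphi^*$ with intensity $u>0$ has both components ordered if and only if $n_\nu>\bar\chi(u,R\sqrt u)/\bar\chi(u,0)$.*

The convexity has a magnetic origin. With $p=x+z$ and $q=x-z$, minus the optical potential is

$$
\frac{V_0+u}2\,(1+\cos p\cos q)+\frac{V_0-u}2\sin p\sin q+\frac h2(\cos p+\cos q).\tag{11}
$$

This describes two plane rotors in a field $h/2$. Their couplings satisfy the ferromagnetic condition $V_0+u\ge|V_0-u|$ of the Lee–Yang theorem [10]. Section C of the Supplemental Material deduces the convexity from this fact.

To obtain (i), take an equilibrium of intensity $u$ and write $s_\sigma=h_\sigma^2$. Consider the convex set

$$
\big\{s_\pm\ge0:\ P(s_++s_-)-2|Q|\sqrt{s_+s_-}\le u\big\}.
$$

By Eq. (6), each of its points is realized by a cavity field of intensity at most $u$. Since $f$ increases with the intensity at fixed $s_\pm$, the equilibrium must minimize $\sum_\sigma\nu_\sigma E(u,\sqrt{s_\sigma})$ over this set. Strict convexity makes the minimizer unique, so it is symmetric when $\nu_+=\nu_-$.

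For (ii), the minimization at $\varphi^*$ runs along the segment $s_++s_-=R^2u$. The end $s_-=0$ is optimal exactly when $\nu_-\bar\chi(u,0)\le\nu_+\bar\chi(u,R\sqrt u)$. The other end is never optimal for $\nu_-\le\nu_+$.

*Phase diagram of the balanced Fermi gas.*—For $\nu_\pm=\nu$, the map $A\to A^*$ exchanges the components and is a symmetry of $f$ at every angle. Both known superradiant phases have $|\Theta_+|=|\Theta_-|$. Fermions can break this equality spontaneously.

**Result 3.** *Fix $r>0$ and $0<\varepsilon<1/6$. There is a $\gamma>0$ such that the following holds whenever*

$$
\nu>1/\gamma,\qquad 0<T<\gamma\nu^2,\qquad V_0>\nu^4/\gamma .
$$

*The stable region contains an interval of $\Delta_c$ of width greater than $U_0N_+/60$. For each detuning in it, and all $\varphi$ in an open interval around $\varphi^*$, every equilibrium satisfies*

$$
|\Theta_\sigma|>\nu/6,\qquad|\Theta_{-\sigma}|<\varepsilon\nu\tag{12}
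$$

*for one of the two signs $\sigma$.*

The proof has two ingredients. The first is an exchange inequality at $\varphi^*$. Let I and II be equilibria at detunings $\delta^{\rm I}$ and $\delta^{\rm II}$. Suppose that both components are driven more strongly in II but overlap less with the cavity mode:

$$
t_\sigma\equiv\frac{(h^{\rm II}_\sigma)^2-(h^{\rm I}_\sigma)^2}{R^2}>0,\qquad \Delta B_\sigma\equiv B^{\rm I}_\sigma-B^{\rm II}_\sigma>0 .
$$

Label the components so that $t_-\le t_+$. Use $(h_+^{\rm I},h_-^{\rm II})$ as a trial state at $\delta^{\rm I}$, and $(h_+^{\rm II},h_-^{\rm I})$ at $\delta^{\rm II}$. Their intensities are $u^{\rm I}+t_-=u^{\rm II}-t_+$ and $u^{\rm I}+t_+=u^{\rm II}-t_-$. Neither trial state lowers $f$.

We add these two conditions and bound each of the four terms using concavity, $G(u',h)\le G(u,h)-(u'-u)B(u,h)$. This gives

$$
0\le(\delta^{\rm I}-\delta^{\rm II})\,t_--t_-\Delta B_+-t_+\Delta B_- ,
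$$

and hence

$$
\delta^{\rm I}-\delta^{\rm II}\ge\Delta B_++\Delta B_- .\tag{13}
$$

If ordering lowers the overlap, the two components therefore cannot jump into the ordered state at the same detuning.

The second ingredient is that ordering does lower the overlap. In the regime of Result 3 the pump confines the gas to tubes. After rescaling $u$ and $h$ by $\nu^2$, the function $G/\nu^3$ converges, up to a constant, to the Thomas–Fermi energy (Supplemental Material, Sec. D)

$$
g(u,h)=\max_\mu\Big[\mu-\tfrac23\langle\rho^3\rangle\Big],\qquad\rho=(\mu+u\cos^2x+h\cos x)_+^{1/2}.\tag{14}
$$

Brackets denote the average over $x$, and the maximum is at $\langle\rho\rangle=1$. The limits of $\Theta/\nu$ and $B/\nu$ are $\theta=\langle\rho\cos x\rangle$ and $b=\langle\rho\cos^2x\rangle$.

At $u=0$, Eq. (14) describes the fermionic Hamiltonian mean-field model, whose transition is known to be first order [11]. We need the value of $b$ just after the jump. For $u=0$ and $h>0$, the identities $\langle\rho^3\rangle=\mu+h\theta$ and $\langle\partial_x(\rho^3\sin x)\rangle=0$ give

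$$
g=\frac{\mu-2h\theta}3,\qquad b=\frac35-\frac{2\mu\theta}{5h}.\tag{15}
$$

The jump goes from $h=0$, where $g=1/3$ and $b=1/2$, to a maximizer of

$$
k(h)=\frac{1/3-g(0,h)}{h^2}.
$$

Let $K$ be the maximum value and $\mathcal M$ the set of positive maximizers. Three estimates control them.

First, at $\mu=h$ we have $\rho=\sqrt{2h}\,|\cos(x/2)|$, which gives $h=\pi^2/8$ and $\theta=1/3$. Thus

$$
K\ge\frac{8(24-\pi^2)}{9\pi^4}>0.1289 .
$$

Second, inserting $\mu=1$ in Eq. (14) bounds $g$ from below. For $|h|\le1$, the series of $\langle(1+h\cos x)^{3/2}\rangle$ in $h^2$ has positive coefficients and sums to $8\sqrt2/3\pi$ at $h=1$. Therefore

$$
k(h)\le\frac18+\Big(\frac{16\sqrt2}{9\pi}-\frac{19}{24}\Big)h^2<\frac18+0.0087h^2 ,
$$

which is below $0.1289$ for $|h|\le2/3$.

Third, $|\theta|\le1$ gives $k(h)\le1/|h|$. Hence $\mathcal M$ is a nonempty compact subset of $(2/3,\infty)$.

On $\mathcal M$ we have $g=1/3-Kh^2$, and $k'(h)=0$ gives $\theta=2Kh$. Equation (15) then yields $\mu=1+Kh^2$, so that

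$$
\theta=2Kh>\frac16,\qquad b=\frac35-\frac45K\,(1+Kh^2)<0.491 .\tag{16}
$$

Each component thus loses overlap when it jumps, and Eq. (13) opens a window in which only one of them has jumped. Section E of the Supplemental Material completes this argument and proves Result 3.

Physically, the interference lattice expels atoms from every second antinode of the cavity mode, while Pauli pressure keeps them from accumulating at the remaining ones. The first component to order therefore reduces the dispersive shift. This moves the cavity further from resonance and holds back the second component.

By Eq. (4), the photon phase at $\varphi^*$ is then close to $\pm\pi/4$ modulo $\pi$. The density wave and the spin texture have phases $0$ and $\pi/2$, so heterodyne detection distinguishes all three. Moreover, $|\Theta_+|=|\Theta_-|$ near $\varphi=0$ and near $\varphi=\pi/2$ (Sec. E). Rotating the polarization therefore crosses at least two phase transitions, one on each side of $\varphi^*$.

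Intermediate phases are a familiar possibility for two coupled order parameters [12], and such coupling has been engineered with two cavities [13]. Here Results 2 and 3 show that the statistics of the gas decides whether the intermediate phase can occur.

*Conclusions and outlook.*—We have characterized the spin-separation transition of a cavity-coupled binary gas with all bands included. The first-order line lies exactly at $\varphi^*$ and exists where both components are ordered. Beyond its end the separation is generically a crossover, and a continuous endpoint obeys Eq. (10). At equal populations, ideal condensates and classical gases order both components equally, whereas fermions admit a spin-selective phase.

We have established this phase for high filling and a deep pump, without an explicit value of $\gamma$. The smallest filling that supports it and the order of the transitions that bound it remain open. Numerical values of $n_\nu^c$ require solving Eq. (10), which we have not done. Cavity losses make the coupling between the components nonreciprocal [14], and their effect on the endpoint and on the new phase is a natural next question.

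---

## Supplemental Material

### A. Properties of $G$

Translation by $\pi$ along $x$ reverses $h$, so $G$ is even. It is the minimum, over one-body density matrices of filling $\nu$, of a free energy that is affine in $(u,h)$. It is therefore concave. At $T>0$ the grand potential is analytic under bounded perturbations and has positive compressibility, so $\mu$ and $G$ are analytic in $(u,h,\nu)$.

The quantities $B$ and $\Theta$ are the integrals of the density against $\cos^2x$ and $\eta=\cos x\cos z$. This gives the first two bounds in Eq. (3).

For the third, let $\epsilon_i$ and $n_i$ be the energies and occupations of the Bloch states. Define, per cell,

$$
(O,O')=\sum_{ij}\frac{n_i-n_j}{\epsilon_j-\epsilon_i}\,O_{ij}O'_{ji},
$$

with terms of equal energy understood as limits. At fixed filling,

$$
\partial_h\Theta=(\eta,\eta)-\frac{(\eta,1)^2}{(1,1)} .
$$

All weights are positive and $\eta$ is not constant, so the Cauchy–Schwarz inequality gives $\partial_h\Theta>0$. Each weight equals

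$$
[n_i(1-n_j)+n_j(1-n_i)]\,\frac{\tanh[(\epsilon_j-\epsilon_i)/2T]}{\epsilon_j-\epsilon_i}\le\frac{n_i+n_j}{2T}.
$$

Since $|\eta|\le1$, we obtain $(\eta,\eta)\le\nu/T$.

### B. Proof of Result 1(iv)

On the branch $h_-=0$, the functions $\Lambda$ and $\Phi$ are analytic in $(u,\nu_-)\in(0,\infty)^2$ and do not depend on $\delta$. An equilibrium satisfies $\delta=-\Phi'(u)$.

Because $\chi_-\le\nu_-/2T$, we have $\Lambda\to\chi_+>0$ as $\nu_-\to0$. Thus $\Lambda$ does not vanish identically, and its zero set is a countable union of points and analytic arcs [15]. On each arc, $-\Phi'$ is either constant or takes any given value only at isolated points. Exclude the countably many constant values. Any other detuning is compatible with $\Lambda=0$ for at most countably many $\nu_-$.

The same argument applies to the zero set of $\Phi''$. If $\Phi''$ vanishes identically, then $-\Phi'$ is an analytic function of $\nu_-$ alone, and the same alternative holds. The branch $h_+=0$ is treated in the same way; there $\Lambda\to-\chi_+(u,0)<0$ as $\nu_-\to0$.

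### C. Convexity for condensates and classical gases

We use the Lee–Yang theorem for plane rotors in the form proved by Lieb and Sokal [10]. For finitely many angles $\vartheta_i$, let

$$
Z(h)=\int\prod_id\vartheta_i\,\exp\Big[\sum_{i<j}\big(J_{ij}\cos\vartheta_i\cos\vartheta_j+J'_{ij}\sin\vartheta_i\sin\vartheta_j\big)+h\sum_i\cos\vartheta_i\Big].
$$

If $J_{ij}\ge|J'_{ij}|$ for all pairs, then $Z(h)\neq0$ for $\mathrm{Re}\,h\ne0$.

The function $Z$ is even, entire, and of exponential type. Hadamard factorization, as used by Newman [16], gives

$$
Z(h)=Z(0)\prod_j\big(1+h^2/y_j^2\big)
$$

with real $y_j$. Hence $\ln Z$ is concave in $h^2$.

Let $W(p,q)$ denote the expression (11). For the classical gas, $E=-T\ln\int dp\,dq\,e^{W/T}$ up to a constant, and the theorem applies directly to two rotors.

For the condensate, $E$ is the ground-state energy of $H=-2(\partial_p^2+\partial_q^2)-W$ on the torus. The ground state is positive, so

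$$
E=-\lim_{\beta\to\infty}\beta^{-1}\ln\langle1|e^{-\beta H}|1\rangle .
$$

Let $C_\tau$ be convolution with the normalized weight $\exp[(\cos p+\cos q)/4\tau]$. It is a contraction, and on trigonometric polynomials $C_\tau=1+2\tau(\partial_p^2+\partial_q^2)+o(\tau)$. Chernoff's product formula [17] gives

$$
\langle1|e^{-\beta H}|1\rangle=\lim_{n\to\infty}\langle1|\big(C_{\beta/n}\,e^{\beta W/n}\big)^n|1\rangle .
$$

Up to a factor independent of $h$, each approximant is the partition function of a ladder of $2n$ rotors in the uniform field $\beta h/2n$. The legs have $J=J'=n/4\beta$. The rungs have $J=\beta(V_0+u)/2n$ and $J'=\beta(V_0-u)/2n$. The theorem applies, and concavity in $h^2$ survives both limits.

In both cases $E$ is analytic and even in $h$. It is also strictly concave in $h$, because $-\partial_h^2E$ is a positive variance or a positive second-order perturbation sum. If $E$ were not strictly convex in $h^2$, analyticity would make it affine in $h^2$, with nonzero slope. This contradicts $|E(u,h)-E(u,0)|\le|h|$.

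### D. The Thomas–Fermi limit

Take any sequence with $\nu\to\infty$, $T/\nu^2\to0$, and $\nu^4/V_0\to0$. We show that for all real $u$ and $h$,

$$
\tilde G(u,h)\equiv\nu^{-3}G(\nu^2u,\nu^2h;\nu)-\nu^{-2}\big(\sqrt{V_0}-V_0\big)\ \to\ g(u,h).
$$

Cut the plane along the lines $\cos z=0$. Dirichlet and Neumann conditions on the cuts bound the Hamiltonian from above and below [18]. In the strip $|z|<\pi/2$ we have $0\le1-\cos z\le\sin^2z$. The operator $H(\nu^2u,\nu^2h)+V_0$ in this strip therefore lies between the separable operators $\nu^2H_x+H_z^\pm$, where

$$
H_x=-\nu^{-2}\partial_x^2-u\cos^2x-h\cos x,\qquad H_z^\pm=-\partial_z^2+(V_0\pm\nu^2|h|)\sin^2z .
$$

Neighboring strips have $h\to-h$ and the same spectrum.

For either boundary condition, the harmonic approximation gives $\sqrt{V_0}+o(\nu^2)$ for the lowest level of $H_z^\pm$. The $j$th excited level lies higher by at least a constant times $j\sqrt{V_0}$. Since $\sqrt{V_0}\gg\nu^2\gg T$, the excited levels do not contribute in the limit.

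By Weyl's law [18], $H_x$ has $\nu\langle\rho\rangle+o(\nu)$ states below $\mu$ per length $\pi$, with $\rho$ as in Eq. (14). Thermal smearing vanishes because $T/\nu^2\to0$. The rescaled grand potential thus converges to $-\frac23\langle\rho^3\rangle$ at each $\mu$. These functions are concave in $\mu$, and the maximizer in Eq. (14) is unique, so the maxima converge as well.

Uniqueness of $\mu$ also makes $g$ continuously differentiable, with $-\partial_hg=\theta$ and $-\partial_ug=b$. When differentiable concave functions converge pointwise to a differentiable limit, the functions and their gradients converge locally uniformly [19]. Hence $\tilde G\to g$, $\Theta/\nu\to\theta$, and $B/\nu\to b$ locally uniformly.

### E. Completion of the proof of Result 3

It suffices to prove the claim far enough along an arbitrary sequence of Sec. D. Work at $\varphi^*$ in the rescaled variables, and put $D=\nu\delta/R^2$ and $\xi=\nu^2/R^2\to0$. Up to a constant,

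$$
\nu^{-3}f=D(h_+^2+h_-^2)+\sum_\sigma\tilde G\big(\xi(h_+^2+h_-^2),h_\sigma\big).
$$

The stability condition is $D>2\xi$, which eventually holds for all $D$ near $K$.

By Eq. (3), $\nu^{-3}[f-f(0)]\ge\sum_\sigma[(D-2\xi)h_\sigma^2-|h_\sigma|]$, so the equilibria stay bounded. On bounded sets, $\nu^{-3}[f-f(0)]$ converges uniformly to

$$
\sum_\sigma h_\sigma^2\,[D-k(h_\sigma)].
$$

By Eq. (16), we can choose compact symmetric neighborhoods $\mathcal W$ of $0$ and $\mathcal S$ of $\pm\mathcal M$ with the following properties at $u=0$:

- $|h|$ is smaller everywhere on $\mathcal W$ than anywhere on $\mathcal S$;
- $|\theta|<\varepsilon$ on $\mathcal W$, and $|\theta|>1/6$ on $\mathcal S$;
- $\min_{\mathcal W}b-\max_{\mathcal S}b>1/120$.

By Sec. D, the corresponding inequalities eventually hold for $\Theta/\nu$ and $B/\nu$.

Choose $\zeta>0$ so small that $\{h:k(h)\ge K-\zeta\}$ lies in the interior of $\mathcal S$. The function $h^2[D-k(h)]$ is minimized only at $0$ for $D>K$, and on $\{0\}\cup\pm\mathcal M$ for $D=K$. For $K-\zeta\le D<K$ its minimum is negative, so its minimizers lie in the interior of $\mathcal S$.

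Far enough along the sequence, every equilibrium with $|D-K|\le\zeta$ therefore has both $h_\sigma$ in $\mathcal W\cup\mathcal S$. At $D=K+\zeta$ both lie in $\mathcal W$, and at $D=K-\zeta$ both lie in $\mathcal S$.

Within this range, let $\delta^{\rm I}$ be the smallest detuning with an equilibrium in $\mathcal W\times\mathcal W$. Let $\delta^{\rm II}$ be the largest with an equilibrium in $\mathcal S\times\mathcal S$. Both exist, because limits of equilibria are equilibria. These two states satisfy the hypotheses of Eq. (13) with $\Delta B_\sigma>\nu/120$, so

$$
\delta^{\rm I}-\delta^{\rm II}>\nu/60 .
$$

For $\delta^{\rm II}<\delta<\delta^{\rm I}$, every equilibrium has one component in $\mathcal W$ and the other in $\mathcal S$, which is Eq. (12). In terms of $\Delta_c$, the width of this interval exceeds $U_0N_l\nu/60=U_0N_+/60$. The inequalities (12) are strict and the equilibria are bounded, so they persist for all angles close enough to $\varphi^*$.

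Finally, Eqs. (3) and (4) give

$$
\tilde\delta|Y|=\sqrt{V_0}\,r\sin\varphi\,|\Theta_+-\Theta_-|\le4V_0r^2\sin^2\varphi\,\frac{\nu}{T}\,|Y| .
$$

Since $\tilde\delta>\delta-2\nu>0$, this forces $Y=0$ for small $\varphi$. The real part of Eq. (4) likewise forces $X=0$ near $\varphi=\pi/2$. In both cases $|\Theta_+|=|\Theta_-|$.
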